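# The monadic theory of the real line beyond the Borel sets: the Baire property does not suffice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Manthe proved that the monadic theory of the real order is decidable when set quantifiers range over Borel sets, and that suitable larger classes of determined sets have the same theory. He conjectured that the Baire property can replace determinacy. We refute this in ZFC. Moreover, under the continuum hypothesis the theory of the sets with the Baire property in the restricted sense is undecidable, and in the constructible universe this holds already for the analytic sets. The counterexamples are winning sets of games in which numbers are picked in unary.

## 1 Overview

For a family $\mathcal B$ of sets of reals, let $\mathrm{Th}(\mathcal B)$ be the monadic second-order theory of $(\mathbb R,\le)$ with set quantifiers ranging over $\mathcal B$. Rabin [12] showed that this theory is decidable for the $F_\sigma$ sets. Shelah [14] showed under the continuum hypothesis (CH) that it is undecidable for the family of all sets, and Gurevich and Shelah [3] removed that hypothesis. Shelah conjectured in 1975 that the theory of the Borel sets is decidable. This was proved by Manthe [8].

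Manthe's theorem covers every sufficiently stable Boolean algebra of determined sets: all of them have the same, decidable, theory. Most of his proof needs only the Baire property, and he conjectured that the Baire property is enough [8, §1.4]. A motivating case is the $\sigma$-algebra $\sigma(\boldsymbol\Sigma^1_1)$ generated by the analytic sets. The largest algebra covered by the conjecture is the family $\mathsf{BP}$ of sets that have the Baire property relative to every perfect set.

We show that the conjecture is false.

**Theorem.** ZFC proves that $\mathrm{Th}(\mathsf{BP})\ne\mathrm{Th}(\mathrm{Borel})$.

Its decidability half cannot be saved either.

**Theorem.** If CH holds, then $\mathrm{Th}(\mathsf{BP})$ is undecidable. If $V=L$, then $\mathrm{Th}(\mathcal B)$ is undecidable for every $\mathcal B$ that contains all analytic sets or all coanalytic sets.

Thus Manthe's decidability theorem cannot be extended in ZFC even to the analytic sets. Undecidability in $L$ was previously known for classes such as the projective sets, in which Shelah's construction can be carried out along a definable well-ordering; see [14, p. 410], [2] and [8, §1.2]. In $L$, however, some projective sets lack the Baire property. Manthe also observed that the analogue of his conjecture for the tree $2^{\le\omega}$ fails in $L$. That argument expresses determinacy by means of the prefix order, which is not available on the line.

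Our construction resembles a device in the lower bounds of Le Roux and Pauly [7] for finding winning strategies. They let a player pick a natural number in unary, and declare her the loser if she never finishes. The number selects one of countably many tasks for her opponent. A strategy of the opponent must then solve all the tasks at once, although the winning set remains simple.

Our games are similar, with one addition: after every completed pick, a bit is announced. A complete play announces a whole real. If only reals from a very small set may be announced, the winning set has the Baire property, and each of its perfect subsets follows a single strategy somewhere. A play that ends in a refusal announces only finitely many bits. The countably many refusals can therefore be shared by uncountably many strategies, and monadic logic can detect this.

Two ideas are borrowed. Recognising countable dense sets through perfect sets, and reading off a structure by a forcing relation, goes back to [14, 3, 4]. Obtaining coanalytic sets in $L$ by letting each point carry its own certificate is a standard technique; see Miller [10].

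## 2 Fundamentals

### 2.1 Background on restricted monadic theories

We work in ZFC. A set is *perfect* if it is non-empty, closed and without isolated points. A *portion* of $C$ is a non-empty relatively open subset of $C$. We call $X$ *dense in* $C$ if it meets every portion of $C$. Closedness, perfectness and density are expressible in the monadic language of order. All families $\mathcal B$ considered below contain the closed sets and the countable sets.

**Fact 1** (Manthe [8, Theorem 1.2])**.** Let $\mathcal B\subseteq\mathcal C$ be sufficiently stable Boolean algebras such that every subset of Cantor space in $\mathcal C$ is determined. Then $\mathrm{Th}(\mathcal B)$ is decidable, and the inclusion of $\mathcal B$ in $\mathcal C$ is elementary.

**Conjecture 2** (Manthe [8, §1.4])**.** Fact 1 remains true with the Baire property in place of determinacy.

We do not need the definition of sufficient stability. As noted in [8, §§1.2, 1.4], examples include the Borel sets, the Boolean combinations of analytic sets, $\sigma(\boldsymbol\Sigma^1_1)$ and $\mathsf{BP}$.

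### 2.2 Background on descriptive set theory and logic

We use the Baire category theorem, the Kuratowski–Ulam theorem and the perfect set property of Borel sets as in [6]. We also need the following results. Let $Q\subseteq2^{\mathbb N}$ be the set of eventually zero sequences.

**Fact 3** (Kechris, Louveau and Woodin; [6, Theorem 21.22])**.** Let $A,B$ be disjoint subsets of a Polish space, with $A$ analytic. Either some $F_\sigma$ set contains $A$ and misses $B$, or there is a Cantor set $C\subseteq A\cup B$ such that $B\cap C$ is countable and dense in $C$.

**Fact 4** (Rothberger [13]; see [9, §5])**.** There is $H\subseteq2^{\mathbb N}\setminus Q$ such that every countable subset of $H$ is $G_\delta$ relative to $H$, and no $F_\sigma$ subset of $2^{\mathbb N}$ contains $H$ and misses $Q$.

After identifying $2^{\mathbb N}\setminus Q$ with $\mathbb N^{\mathbb N}$, one can take for $H$ an unbounded family of increasing functions that is well-ordered by eventual domination in type $\mathfrak b$.

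**Fact 5** (see [11])**.**

1. (Kondô) Every coanalytic relation between Polish spaces contains a coanalytic graph of a function with the same domain.
2. (Gödel, Addison) If $V=L$, there is a well-ordering $\le_L$ of $2^{\mathbb N}$ of type $\omega_1$ such that the relation "the columns of $c$ enumerate $\{x'\mid x'\le_Lx\}$" is $\Sigma^1_2$.

**Fact 6** (Trakhtenbrot [15]; see [1])**.** Consider first-order sentences without equality over two binary relation symbols $R_1,R_2$. No computable set contains all valid sentences and excludes all sentences that fail in some finite structure.

This follows from the usual version, with one binary symbol and equality, by treating equality as a congruence.

### 2.3 Picking numbers in unary

Let $Z=\{\mathsf w,0,1\}^{\mathbb N}$. We identify $Z$ with a homeomorphic copy in $\mathbb R$ and call its elements *plays*. The letter $\mathsf w$ means waiting, so a block $\mathsf w^kb$ picks the number $k$ and announces the bit $b$.

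A play ending in $\mathsf w^{\mathbb N}$ is a *refusal*, and $D$ denotes the countable set of refusals. All other plays are *complete*. Deleting the letters $\mathsf w$ gives a continuous *announcement map*
$$f:Z\setminus D\to2^{\mathbb N}.$$

A *position* is an element of $\mathbb N^*$. We write $\preceq$ for the prefix order, and extensions need not be proper. A set of positions is *dense above* $s$ if every $t\succeq s$ has an extension in it. It is *dense* if it is dense above the empty position $\varepsilon$.

For $y\in2^{\mathbb N}$, a position $t$ of length $m$, and $z\in\mathbb N^{\mathbb N}$, put
$$\langle t\rangle_y=\mathsf w^{t_0}y_0\cdots\mathsf w^{t_{m-1}}y_{m-1},\qquad r_y(t)=\langle t\rangle_y\mathsf w^{\mathbb N},\qquad p_y(z)=\mathsf w^{z_0}y_0\mathsf w^{z_1}y_1\cdots.$$
The refusal $r_y(t)$ determines $t$, and it depends on only the first $m$ bits of $y$. A *cone over* $y$ is a set
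$$Z(y,s)=\{r_y(t)\mid s\preceq t\}\cup\{p_y(z)\mid s\prec z\}.$$

**Observation 7.** A cone over $y$ is perfect, and each of its portions contains another cone over $y$. In particular, both refusals and complete plays are dense in it.

*Proof.* The set $Z(y,s)$ consists of the plays that start with $\langle s\rangle_y$ and whose announced bits agree with $y$. Hence it is closed. A neighbourhood of $p_y(z)$ contains $Z(y,z{\restriction}m)$ for large $m$, and a neighbourhood of $r_y(t)$ contains $Z(y,tk)$ for large $k$. ∎

### 2.4 Defining the formula of interest

Both main results use the following monadic formula.

**Definition 8.** $\mathrm{Split}(A_0,A_1,X)$ says that there is $Y\subseteq X$ such that

- $X\setminus Y$ is dense in no perfect subset of $A_0\cup X$, and
- $Y$ is dense in no perfect subset of $A_1\cup X$.

Witnesses can be obtained from the parity of a least index, as in the difference hierarchy.

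**Lemma 9.** Let $X$ be countable. Suppose that for $e=0,1$ there is an $F_\sigma$ set $S_e$ that contains $A_e$ and misses $A_{1-e}$. Then $\mathrm{Split}(A_0,A_1,X)$ holds.

*Proof.* Write $S_e=\bigcup_mF_{2m+e}$ with all $F_m$ closed. Let $Y$ consist of those $x\in X\cap(S_0\cup S_1)$ for which the least $m$ with $x\in F_m$ is even.

Let $C\subseteq A_e\cup X$ be perfect. By the Baire category theorem, some $F_m$ contains a portion of $C$. Take the least such $m$. The portion is uncountable, so it meets $A_e$, and therefore $m\equiv e\pmod2$.

The closed sets $F_0,\ldots,F_{m-1}$ are nowhere dense in $C$. Removing them leaves a portion $U$ on which the least index is constantly $m$. If $e=0$, then $U$ misses $X\setminus Y$. If $e=1$, then $U$ misses $Y$. ∎

## 3 Small sets of announcements

We need the following notion of smallness; compare Zakrzewski [16].

**Definition 10.** A set $E\subseteq2^{\mathbb N}$ is *universally meagre* if $g^{-1}(E)$ is meagre whenever $G$ is a Polish space and $g:G\to2^{\mathbb N}$ is continuous with nowhere dense fibres.

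**Lemma 11.** Let $E$ be universally meagre, let $B\subseteq Z\setminus D$ be Borel, and put $A=B\cap f^{-1}(E)$.

1. $A\in\mathsf{BP}$.
2. Every perfect $C\subseteq A\cup D$ has a portion $U$ such that $f$ is constant on $U\setminus D$.

*Proof.* Let $C\subseteq\mathbb R$ be perfect, and consider the Polish space $G=(C\cap Z)\setminus D$. Let $O$ be the union of the interiors, in $G$, of the fibres of $f{\restriction}G$. Only countably many of these interiors are non-empty, so $A\cap O$ is Borel.

On the open subspace $G\setminus\overline O$, the fibres of $f$ are nowhere dense. Hence $f^{-1}(E)$ is meagre there. The boundary of $O$ is nowhere dense in $G$. Thus $(A\cap C)\setminus O$ is meagre in $G$, and therefore in $C$. This proves (1).

If $C\subseteq A\cup D$, then $A$ is comeagre in $C$. Consequently $O\ne\emptyset$, which proves (2). ∎

We shall use two examples. The arguments for both are standard, and we include them for completeness.

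**Lemma 12.** For $H$ as in Fact 4, the set $H\cup Q$ is universally meagre.

*Proof.* Let $g$ be as in Definition 10. Choose a countable dense subset $N$ of $g^{-1}(H)$. By Fact 4, the set $H\setminus g(N)$ is $F_\sigma$ relative to $H$. Its preimage is thus a countable union of relatively closed subsets of $g^{-1}(H)$ that miss $N$. These are nowhere dense in $g^{-1}(H)$, hence in $G$. The rest of $g^{-1}(H\cup Q)$ is a countable union of fibres. ∎

Call $E\subseteq2^{\mathbb N}$ a *Turing scale* if it is uncountable and every $x\in2^{\mathbb N}$ is computable from all but countably many $y\in E$.

**Lemma 13.** Every Turing scale is universally meagre. Under CH there is a Turing scale, and under $V=L$ there is a coanalytic one.

*Proof.* Let $E$ be a Turing scale and let $g$ be as in Definition 10. The Borel set
$$\{(a,x)\in G\times2^{\mathbb N}\mid x\le_{\mathrm T}g(a)\}$$
has a countable section for each $a$. By the Kuratowski–Ulam theorem, there is $x$ such that $\{a\mid x\le_{\mathrm T}g(a)\}$ is meagre. This set and countably many fibres cover $g^{-1}(E)$.

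Under CH, enumerate $2^{\mathbb N}$ as $(x_\alpha)_{\alpha<\omega_1}$ and choose $y_\alpha$ computing all $x_\beta$ with $\beta\le\alpha$. The set of all $y_\alpha$ is uncountable, since each real computes only countably many others. It is therefore a Turing scale.

Under $V=L$, write the relation of Fact 5(2) as $\exists w\,P(x,c,w)$, with $P$ coanalytic and $w\in2^{\mathbb N}$. By Fact 5(1), $P$ contains the coanalytic graph of a total function $x\mapsto(c_x,w_x)$. Then
$$E=\{x\oplus c_x\oplus w_x\mid x\in2^{\mathbb N}\}$$
is coanalytic and uncountable. The element associated with $x$ computes every $x'\le_Lx$. As initial segments of $\le_L$ are countable, $E$ is a Turing scale. ∎

## 4 A sentence distinguishing the two theories

Let $\theta$ be the following monadic sentence:

> For all pairwise disjoint $A_0,A_1,X$: if $X$ has no perfect subset, and there is no perfect $C\subseteq A_0\cup A_1$ in which both $A_0$ and $A_1$ are dense, then $\mathrm{Split}(A_0,A_1,X)$.

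**Proposition 14.** $\theta\in\mathrm{Th}(\mathrm{Borel})$.

*Proof.* Let $A_0,A_1,X$ be Borel sets satisfying the premises. Then $X$ is countable. A Cantor set as in the second alternative of Fact 3 has both given sets dense in it. So the first alternative holds for both $(A_0,A_1)$ and $(A_1,A_0)$, and Lemma 9 applies. ∎

**Theorem 15.** $\theta\notin\mathrm{Th}(\mathsf{BP})$. Hence Conjecture 2 is false.

*Proof.* Take $H$ from Fact 4, and put
$$A_0=f^{-1}(H),\qquad A_1=f^{-1}(Q),\qquad X=D.$$
These sets are pairwise disjoint, and they belong to $\mathsf{BP}$ by Lemmas 11 and 12. By the same lemmas, every perfect subset of $A_0\cup A_1$ has a portion on which $f$ is constant. This portion misses $A_0$ or $A_1$. So the premises of $\theta$ hold.

Suppose that $Y$ witnesses $\mathrm{Split}(A_0,A_1,D)$. For each position $s$, let
$$P_s=\{y\in2^{\mathbb N}\mid r_y(t)\in Y\text{ for all }t\succeq s\}.$$
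This set is closed, because each $r_y(t)$ depends on finitely many bits of $y$.

If $y\in H$, then $Z(y,\varepsilon)$ is a perfect subset of $A_0\cup D$, so $D\setminus Y$ is not dense in it. By Observation 7, $y\in P_s$ for some $s$.

If $y\in Q\cap P_s$, then $Y$ is dense in the perfect subset $Z(y,s)$ of $A_1\cup D$, which is excluded.

Thus the $F_\sigma$ set $\bigcup_sP_s$ contains $H$ and misses $Q$, contrary to Fact 4. Conjecture 2 therefore fails for $\mathcal B=\mathrm{Borel}$ and $\mathcal C=\mathsf{BP}$. ∎

## 5 Strategies that answer all challenges

Throughout this section, fix a Turing scale $E$ and a finite set $M$ with at least two elements. We construct two winning sets from which the rows and columns of $M\times M$ can be recovered, by formulas that do not depend on $M$.

Choose a computable map $\chi:\mathbb N\to M\times M$ that takes every value infinitely often. The *colour* of a position $tk$ is $\chi(k)$, and the colour of $\varepsilon$ is $\chi(0)$. The refusal $r_y(t)$ receives the colour of $t$. For $T\subseteq M\times M$, let $D_T$ be the set of refusals with colour in $T$.

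A *line of kind* $0$ is the set of all positions with colour in one row $\{i\}\times M$. A *line of kind* $1$ is defined in the same way from a column $M\times\{i\}$. Every line is dense, and so is its complement.

In the game we have in mind, the second player picks a challenge $k$ in unary or refuses to do so. The first player replies with finitely many picks, aiming for the $k$-th set on a list, and then the procedure repeats. The announced real determines the list.

**Definition 16.** Let $y\in2^{\mathbb N}$, let $\Lambda$ be a line of kind $e$, and let $s\in\Lambda$. Let $(W_k)_{k\in\mathbb N}$ be the standard enumeration of the sets of positions that are computably enumerable in $y$ if $e=0$, and in the double jump $y''$ if $e=1$.

Define $h:\mathbb N^*\to\Lambda$ as follows. Put $h(\varepsilon)=s$. To obtain $h(uk)$, start from the position $h(u)k$ and perform two steps:

1. Extend it to an element of $W_{|u|}$, if this is possible.
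2. Extend the result to an element of $W_k\cap\Lambda$ if this is possible, and to an element of $\Lambda$ otherwise.

Always take the first suitable extension in a fixed computable enumeration of the positions. The set
$$K(y,\Lambda,s)=\{r_y(h(u))\mid u\in\mathbb N^*\}\cup\Big\{p_y\Big(\bigcup_mh(z{\restriction}m)\Big)\ \Big|\ z\in\mathbb N^{\mathbb N}\Big\}$$
is a *strategy set of kind $e$ over $y$*.

**Lemma 17.** Let $K=K(y,\Lambda,s)$.

1. $K$ is a perfect subset of $Z(y,s)$, and $K\cap D\subseteq r_y(\Lambda)$.
2. If $S$ is a $y$-computable set of positions and $S\cap\Lambda$ is dense above $s$, then $r_y(S)$ is dense in $K$.
3. If $W_m$ is dense and $p_y(z)\in K$, then $z$ has a prefix in $W_m$.
4. Strategy sets of different kinds have no complete play in common.

*Proof.* Read an element of $2^{\mathbb N}$ as a sequence of blocks $0^k1$, possibly ending in $0^{\mathbb N}$. Send a finite sequence $u$ of blocks to $r_y(h(u))$, and an infinite sequence to the corresponding complete play in $K$. Since $h(u)k\preceq h(uk)$, this map is injective. It is also continuous: reading the blocks of $u$ and then $0^j$ determines the output prefix $\langle h(u)\rangle_y\mathsf w^j$, which is at least as long as the input read. So the map is a homeomorphism onto $K$, and (1) follows.

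The same description shows that for each portion of $K$ there is $u$ such that the portion contains $r_y(h(uk))$ for all $k$. In (2), choose $k$ with $W_k=S$. Step 2 then gives $h(uk)\in S$, as required.

Claim (3) follows from step 1 for $|u|=m$.

For (4), it suffices to compare strategy sets over the same $y$. Let $h$ and $\Lambda$ belong to the one of kind $0$. Then $h$ is computable from $y'$. Hence the set $S$ of positions that are not a prefix of any value of $h$ is computable from $y''$.

We check that $S$ is dense. If two values of $h$ are incomparable, their longest common prefix is again a value of $h$, and so lies in $\Lambda$. A position outside $\Lambda$ therefore has at most one immediate successor outside $S$. The complement of $\Lambda$ is dense, so $S$ is dense.

By (3), whenever $p_y(z)$ lies in a strategy set of kind $1$, the sequence $z$ has a prefix in $S$. Such a play is not in the given set of kind $0$. ∎

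For $e=0,1$, let $A_e$ be the set of complete plays that lie in a strategy set of kind $e$ over some $y\in E$. The winning sets for the first player are $A_0\cup D$ and $A_1\cup D$.

**Lemma 18.** The sets $A_0,A_1$ belong to $\mathsf{BP}$, and they are coanalytic if $E$ is. Every perfect subset of $A_e\cup D$ has a portion contained in a single strategy set of kind $e$.

*Proof.* Let $B_e$ be defined like $A_e$, but with $y$ ranging over all of $2^{\mathbb N}$. A complete play $p_y(z)$ lies in $B_e$ exactly if, for some $\Lambda$ of kind $e$ and some $s\in\Lambda$, infinitely many prefixes of $z$ are values of the associated map $h$. These maps are uniformly arithmetical in $y$, so $B_e$ is Borel. Since $A_e=B_e\cap f^{-1}(E)$, the set $A_e$ is coanalytic if $E$ is, and it belongs to $\mathsf{BP}$ by Lemmas 11 and 13.

A perfect subset of $A_e\cup D$ has a portion $U$ whose complete plays all announce the same $y$, by Lemma 11(2). Then $U$ is covered by the countable set $D$ and the countably many strategy sets of kind $e$ over $y$. These sets are closed, so the Baire category theorem gives the last assertion. ∎

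Call a closed set $F\subseteq\mathbb R$ *big* if $\mathrm{Split}(A_0\cap F,A_1\cap F,D)$ fails. This monadic property expresses uncountability of a set of announcements.

**Lemma 19.** A closed set $F$ is big if and only if it contains a cone over $y$ for uncountably many $y\in E$.

*Proof.* Suppose that there are uncountably many such $y$, and let $Y\subseteq D$. Refusals are coded by finite words, so we may regard $Y$ as a real. Choose $y\in E$ that computes $Y$ and has a cone $Z(y,s)\subseteq F$. Then
$$Y_y=\{t\mid r_y(t)\in Y\}$$
is $y$-computable.

Consider the sets $\Lambda\setminus Y_y$ for $\Lambda$ of kind $0$, and the sets $\Lambda\cap Y_y$ for $\Lambda$ of kind $1$. These finitely many sets cover all positions. Hence one of them is dense above some $s'\succeq s$. By extending $s'$, we may assume that it lies in the relevant line $\Lambda$.

If $\Lambda$ has kind $e$, then $K(y,\Lambda,s')\subseteq(A_e\cap F)\cup D$. By Lemma 17(2), $D\setminus Y$ is dense in this set when $e=0$, and $Y$ is dense in it when $e=1$. So $Y$ is not a witness for Split. As $Y$ was arbitrary, $F$ is big.

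Conversely, suppose that $F$ contains cones over only countably many $y\in E$. Let $T_F$ be the set of finite words that have an extension in $F\cap Z$. Let $E_0$ consist of those $y\in E$ that have a cone in $F$ or do not compute $T_F$. Then $E_0$ is countable.

For $y\in E\setminus E_0$, the set $\{t\mid\langle t\rangle_y\notin T_F\}$ is $y$-computable. It is also dense. Indeed, $F$ is closed and contains no cone over $y$, so every such cone has a complete play outside $F$, and a sufficiently long prefix of that play is outside $T_F$. By Lemma 17(3), no complete play of a strategy set over $y$ lies in $F$.

Thus $A_e\cap F$ is contained in the union $S_e$ of the strategy sets of kind $e$ over members of $E_0$. This is an $F_\sigma$ set, and it misses $A_{1-e}$ by Lemma 17(4). Lemma 9 shows that $F$ is not big. ∎

In particular, $Z$ is big, and every big set contains refusals of all colours.

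Call $Y\subseteq D$ *$e$-homogeneous* if there is no perfect subset of $A_e\cup D$ in which both $Y$ and $D\setminus Y$ are dense. For $v\subseteq M$, write
$$D^0_v=D_{v\times M},\qquad D^1_v=D_{M\times v}.$$
Up to passing to a smaller big set, these are the only homogeneous sets.

**Lemma 20.**

1. Every $D^e_v$ is $e$-homogeneous.
2. If $Y$ is $e$-homogeneous and $F$ is big, then there are a big $F'\subseteq F$ and $v\subseteq M$ with $Y\cap F'=D^e_v\cap F'$.

*Proof.* By Lemmas 18 and 17(1), each perfect subset of $A_e\cup D$ has a portion whose refusals all come from one line of kind $e$. This proves (1).

For (2), Lemma 19 provides uncountably many $y\in E$ that compute $Y$ and have a cone $Z(y,s_y)\subseteq F$. Fix one, and let $\Lambda$ be a line of kind $e$. The sets $\Lambda\cap Y_y$ and $\Lambda\setminus Y_y$ cannot both be dense above any position. Otherwise they would both be dense above some $s\in\Lambda$, and $K(y,\Lambda,s)$ would contradict homogeneity by Lemma 17(2).

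We can therefore extend $s_y$, once for each line of kind $e$, so that above $s_y$ each such line is contained in $Y_y$ or disjoint from it. Thus $Y$ agrees on $Z(y,s_y)$ with some $D^e_{v_y}$.

There are only countably many possible pairs $(\langle s_y\rangle_y,v_y)$. Choose an uncountable set $E'$ of these $y$ on which the pair has a constant value $(w,v)$. The position $s_y$ is then constant as well; call it $s$. Put
$$N=\{r_y(t)\mid y\in E',\ t\succeq s\},\qquad F'=\overline N.$$
We have $F'\subseteq F$. The set $F'$ contains $Z(y,s)$ for every $y\in E'$, so it is big. As $Y$ and $D^e_v$ agree on $N$, it remains to show that $F'\cap D=N$.

Let $d\in F'\cap D$, and write $d=w'\mathsf w^{\mathbb N}$, where $w'$ is empty or ends in a bit. Every element of $F'$ starts with $w$, and $w$ is also empty or ends in a bit. Hence $w$ is a prefix of $w'$. Some $r_y(t)\in N$ starts with $w'$, so $w'=\langle t'\rangle_y$ for a position $t'$ with $s\preceq t'\preceq t$. Therefore $d=r_y(t')\in N$. ∎

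## 6 Undecidability for concrete pointclasses

We now translate the sentences of Fact 6 into monadic sentences. It is convenient to pass first from elements to subsets.

For a finite structure $\mathcal M=(M,R_1,R_2)$, let $\mathcal M^+$ have the power set of $M$ as its universe. It interprets a symbol $\sqsubseteq$ as inclusion, and $R_j(v,v')$ as $v\times v'\subseteq R_j$. The singletons are defined by
$$\mathrm{At}(x):=\neg\forall x'\,(x\sqsubseteq x')\ \wedge\ \forall x'\,\big(x'\sqsubseteq x\to(x\sqsubseteq x'\vee\forall x''\,x'\sqsubseteq x'')\big).$$
For a sentence $\varphi$ as in Fact 6, let $\varphi^+$ be $(\exists x\,\mathrm{At}(x))\to\varphi^{\mathrm{At}}$, where the superscript denotes relativisation. If $\varphi$ is valid, then so is $\varphi^+$. Moreover, $\mathcal M\models\varphi$ if and only if $\mathcal M^+\models\varphi^+$.

Next, treat $D,A_0,A_1$ as set variables, along with three further variables $\Delta,P_1,P_2$. The monadic definitions of "big" and "$e$-homogeneous" make sense for arbitrary values of these six parameters. A *name* is a pair $a=(a_0,a_1)$ such that $a_e$ is $e$-homogeneous and $a_0\cap\Delta=a_1\cap\Delta$. The pair $(\emptyset,\emptyset)$ is always a name.

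From now on, $F,F',F''$ range over big sets. We say that

- $F$ *witnesses* $a\sqsubseteq b$ if $F\cap a_0\subseteq b_0$;
- $F$ *witnesses* $R_j(a,b)$ if $F\cap a_0\cap b_1\subseteq P_j$.

For formulas written with $\neg,\wedge,\forall$, define:

- $F\Vdash\psi$, for atomic $\psi$, if every $F'\subseteq F$ contains some $F''$ that witnesses $\psi$;
- $F\Vdash\neg\psi$ if no $F'\subseteq F$ satisfies $F'\Vdash\psi$;
- $F\Vdash\psi\wedge\psi'$ if $F\Vdash\psi$ and $F\Vdash\psi'$;
- $F\Vdash\forall x\,\psi(x)$ if $F\Vdash\psi(a)$ for every name $a$.

For each $\psi$, these clauses effectively produce a monadic formula. Let $\varphi^*$ be the monadic sentence saying that, for all values of the six parameters, every big $F$ satisfies $F\Vdash\varphi^+$.

**Lemma 21.** If $\varphi$ is valid, then $\varphi^*\in\mathrm{Th}(\mathcal B)$ for every $\mathcal B$.

*Proof.* Fix parameters in $\mathcal B$. If there is no big set, there is nothing to prove. Otherwise order the big sets by inclusion. By induction on $\psi$, the set $\{F\mid F\Vdash\psi\}$ is downward closed and satisfies
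$$F\Vdash\psi\iff\forall F'\subseteq F\ \exists F''\subseteq F'\ \ F''\Vdash\psi.\tag{$*$}$$
Such sets form the complete Boolean algebra of regular open subsets of this order. Our clauses compute complements, meets and infima in that algebra. Hence they define a Boolean-valued structure on the non-empty set of names. By the soundness of Boolean-valued semantics [5, Chapter 14], every valid sentence without equality has value $1$. In particular, every $F$ forces $\varphi^+$. ∎

**Lemma 22.** Let $E$ be a Turing scale, and suppose that $\mathcal B$ contains the sets $A_0,A_1$ of Section 5 for every choice of $M$. If $\varphi$ fails in a finite structure, then $\varphi^*\notin\mathrm{Th}(\mathcal B)$.

*Proof.* Let $\varphi$ fail in $\mathcal M=(M,R_1,R_2)$. Since $\varphi$ does not use equality, we may duplicate an element and assume $|M|\ge2$. Take $D,A_0,A_1$ as in Section 5, and put
$$\Delta=D_{\{(i,i)\mid i\in M\}},\qquad P_j=D_{R_j}.$$
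All six parameters are in $\mathcal B$. The remaining set quantifiers concern only closed sets and subsets of $D$, so they have their unrestricted meaning.

Say that $F$ *evaluates* a name $a$ to $v\subseteq M$ if $F\cap a_e=F\cap D^e_v$ for both $e$. This property passes to smaller big sets. We use two facts about it.

First, every $v$ has a name that all big sets evaluate to $v$, namely $(D^0_v,D^1_v)$. This follows from Lemma 20(1).

Second, for every name $a$, every $F$ contains some $F'$ that evaluates $a$. Indeed, two applications of Lemma 20(2) give $F'\subseteq F$ on which $a_0$ agrees with some $D^0_v$ and $a_1$ agrees with some $D^1_{v'}$. The set $F'$ contains refusals of every colour $(i,i)$, and $a_0,a_1$ agree on $\Delta$. Hence $v=v'$.

We claim that whenever $F$ evaluates the names $\bar a$ to $\bar v$,
$$F\Vdash\psi(\bar a)\iff\mathcal M^+\models\psi(\bar v).$$
We argue by induction on $\psi$. Every $F'\subseteq F$ contains refusals of all colours, so it witnesses an atomic formula in $\bar a$ exactly if that formula is true of $\bar v$. This settles the atomic case. Conjunction is immediate. Negation follows because every $F'\subseteq F$ still evaluates $\bar a$ to $\bar v$.

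If $F\Vdash\forall x\,\psi(x,\bar a)$, the first fact and the induction hypothesis give $\mathcal M^+\models\psi(v,\bar v)$ for all $v$. Conversely, suppose that this holds for all $v$, and let $b$ be a name. By the second fact, every $F'\subseteq F$ contains some $F''$ that evaluates $b$. By induction, $F''\Vdash\psi(b,\bar a)$. Now $(*)$ gives $F\Vdash\psi(b,\bar a)$. This proves the claim.

The set $Z$ is big and $\mathcal M^+\not\models\varphi^+$. So $Z$ does not force $\varphi^+$, and $\varphi^*$ fails. ∎

**Theorem 23.**

1. If CH holds, then $\mathrm{Th}(\mathcal B)$ is undecidable for every $\mathcal B\supseteq\mathsf{BP}$.
2. If $V=L$, then $\mathrm{Th}(\mathcal B)$ is undecidable for every $\mathcal B$ containing all coanalytic sets or all analytic sets.

*Proof.* In (1), and in the coanalytic case of (2), Lemmas 13 and 18 provide the hypothesis of Lemma 22. By Lemmas 21 and 22, the set $\{\varphi\mid\varphi^*\in\mathrm{Th}(\mathcal B)\}$ contains all valid sentences and no finitely refutable one. By Fact 6 it is not computable, and hence neither is $\mathrm{Th}(\mathcal B)$.

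For the analytic case, modify $\varphi^*$ so that it quantifies over the complements of $A_0$ and $A_1$. Both lemmas hold with the same proofs. ∎

**Corollary 24.** If ZFC is consistent, it does not prove that $\mathrm{Th}(\sigma(\boldsymbol\Sigma^1_1))$ is decidable. If ZFC with projective determinacy is consistent, the decidability of this theory is independent of ZFC. The same holds for the Boolean combinations of analytic sets.

*Proof.* These theories are undecidable under $V=L$ by Theorem 23, and decidable under projective determinacy by Fact 1. ∎

## 7 Conclusions and Outlook

Theorem 15 shows that the use of determinacy in Fact 1 reflects a real obstruction. For Borel sets, a failure of $F_\sigma$ separation is visible on a single perfect set. For sets with the Baire property it need not be, and the refusals of a unary game make the difference expressible. Theorem 23 shows that two such sets suffice for undecidability, with all other quantifiers ranging over closed or countable sets.

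Our refutation of the conjecture needs no hypothesis beyond ZFC, but our undecidability proof does. We do not know whether ZFC alone proves that $\mathrm{Th}(\mathsf{BP})$ is undecidable. A Turing scale exists only under CH, so Lemmas 19 and 20 would need a different source of announcements. We have also not determined the degree of $\mathrm{Th}(\sigma(\boldsymbol\Sigma^1_1))$ in $L$.

Finally, Manthe noted that his conjecture would give decidability for the projective sets in any model where all of them have the Baire property. Our results do not decide that consequence. A corrected conjecture might require the Baire property for a class that is also closed under continuous images. This would exclude both $\mathsf{BP}$ and, in $L$, every algebra containing the analytic sets.
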